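\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{step}{Step}

\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title[On pseudo-effective normalized tangent bundles]
{On pseudo-effective normalized tangent bundles \\
of K\"ahler--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J45, Secondary 32M15, 32J25, 53C07}

\keywords{Normalized tangent bundles, Relative anti-canonical divisors,
Singular hermitian metrics, Hermite--Einstein metrics, Holonomy groups,
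Hermitian symmetric spaces of tube type}

\begin{document}

\begin{abstract}
We study projective space bundles whose relative anti-canonical divisor is
pseudo-effective, and we classify the compact K\"ahler--Einstein manifolds with
pseudo-effective normalized tangent bundle. There are three main results.
The first proves Fu--Liu's conjecture for Fano manifolds with polystable
tangent bundle, in a form valid for every Picard number: the normalized tangent
bundle is pseudo-effective exactly for the Hermitian symmetric spaces of tube
type. The second shows that, among canonically polarized manifolds, the same
numerical condition characterizes the quotients of bounded symmetric domains of
tube type. The third is a non-vanishing theorem for the relative anti-canonical
divisors of polystable projective space bundles over simply connected compact
K\"ahler manifolds. All three come from a Bochner principle for singular
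hermitian metrics.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section:intro}

\subsection{Normalized tangent bundles}

Let $E$ be a holomorphic vector bundle of rank $r$ on a compact K\"ahler manifold
$Y$ of dimension $n$. Let $\phi:X:=\mathbb P(E)\to Y$ be the associated projective
space bundle, with tautological class $\xi$. The relative anti-canonical divisor
$$
-K_{X/Y}=r\xi-\phi^*\det E
$$
is $r$ times the tautological class of the \textit{normalization} of $E$, that is,
of the formal twist $E\otimes(\det E)^{-1/r}$. The normalization is called
\textit{pseudo-effective} if $-K_{X/Y}$ is pseudo-effective.

Fu--Liu (\cite{FL24}) raised the problem of classifying the projective manifolds
with pseudo-effective normalized tangent bundle. The basic examples carry a
non-zero section of $S^{mn}T_Y\otimes\mathcal O_Y(mK_Y)$ for some $m>0$; a
holomorphic conformal structure gives such a section. Manifolds with a tensor of
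this kind can be studied by differential geometry (\cite{HM97, CDS13}).
The difficulty is that pseudo-effectivity provides only a closed positive
current. Moreover, when $T_Y$ is semistable, the class $-K_{X/Y}$ is never big, so
there is no formal reason for any of its multiples to have a section.

In this paper we solve Fu--Liu's problem for K\"ahler--Einstein manifolds and for
Fano manifolds with polystable tangent bundle. We do so by showing that every
closed positive current in the class $-K_{X/Y}$ is invariant under the
complexified holonomy group.

\subsection{On Fano manifolds}\label{intro2}

For Picard number one, Fu--Liu proposed the following answer.

\begin{conj}[\cite{FL24}]\label{conj:FL}
Let $Y$ be a Fano manifold of Picard number one and of dimension at least three.
Then the normalized tangent bundle of $Y$ is pseudo-effective if and only if $Y$ is
one of the following:
\begin{itemize}
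\item a smooth quadric;
\item a Grassmannian $\mathrm{Gr}(k,2k)$;
\item a Lagrangian Grassmannian $\mathrm{LG}(k,2k)$;
\item a spinor variety $\mathrm{SO}(4k)/\mathrm U(2k)$;
\item the $27$-dimensional variety $E_7/P_7$.
\end{itemize}
\end{conj}

These manifolds and $\mathbb P^1$ are the irreducible compact Hermitian symmetric
spaces of tube type. Fu--Liu verified the conjecture for rational homogeneous
spaces; the pseudo-effective thresholds of the symmetric ones had been computed by
Shao (\cite{Sha}). They also treated several classes of manifolds whose varieties
of minimal rational tangents are not dual defective, through a conjecture of Russo
and Zak on varieties of small codegree. Our first result needs no information on
rational curves or on the Picard number.

\begin{thm}\label{thm:fano}
Let $Y$ be a Fano manifold whose tangent bundle is slope polystable with respect to
some K\"ahler class. Then the following are equivalent:
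\begin{itemize}
\item[(1)] The normalized tangent bundle of $Y$ is pseudo-effective.
\item[(2)] $Y$ is a product of copies of $\mathbb P^1$ and of manifolds listed in
Conjecture~\ref{conj:FL}.
\end{itemize}
\end{thm}

The tangent bundle of a K\"ahler--Einstein manifold is polystable. Hence we obtain:

\begin{cor}\label{cor:KE}
Conjecture~\ref{conj:FL} holds for K\"ahler--Einstein Fano manifolds, and more
generally whenever $T_Y$ is polystable.
\end{cor}

The recent preprint \cite{Pol26} announces the polystability of $T_Y$ for all
K-semistable Fano manifolds. Granting that result, which we do not use,
Theorem~\ref{thm:fano} applies to them as well. On the other hand, Kanemitsu
(\cite{Kan21}) found Fano manifolds of Picard number one with unstable tangent
bundle. Thus Theorem~\ref{thm:fano} does not cover the whole of
Conjecture~\ref{conj:FL}, and we make no claim about the conjecture when $T_Y$ is
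not polystable.

\subsection{On canonically polarized manifolds}\label{intro3}

When $K_Y$ is ample, we obtain a complete answer with no further assumption.

\begin{thm}\label{thm:can}
Let $Y$ be a projective manifold with ample canonical divisor. Then the following
are equivalent:
\begin{itemize}
\item[(1)] The normalized tangent bundle of $Y$ is pseudo-effective.
\item[(2)] The normalized cotangent bundle of $Y$ is pseudo-effective.
\item[(3)] The universal cover of $Y$ is a bounded symmetric domain of tube type.
\end{itemize}
\end{thm}

Catanese--Di Scala (\cite{CDS13}) proved that (3) is equivalent to the existence of
a non-zero section of $S^{mn}\Omega_Y\otimes\mathcal O_Y(-mK_Y)$ for some $m>0$.
Theorem~\ref{thm:can} replaces the existence of this section by a numerical
condition. Consequently, their vanishing at the single slope $1/n$ extends to an
open range of slopes:

\begin{cor}\label{cor:gap}
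Let $Y$ be an $n$-dimensional projective manifold with ample $K_Y$ whose universal
cover is not a bounded symmetric domain of tube type. Then there is $\varepsilon>0$
such that
$$
H^0\bigl(Y,S^a\Omega_Y\otimes\mathcal O_Y(-bK_Y)\bigr)=0
$$
for all integers $a>0$ and $b\ge(1/n-\varepsilon)a$.
\end{cor}

The remaining K\"ahler--Einstein case $c_1(Y)=0$ is treated in Remark~\ref{rem:CY}.

\subsection{On the non-vanishing of relative anti-canonical divisors}\label{intro4}

The method behind these results applies to any polystable bundle.

\begin{thm}\label{thm:nonvanishing}
Let $E$ be a slope polystable vector bundle on a simply connected compact K\"ahler
manifold $Y$, and put $X:=\mathbb P(E)$. Suppose that $-K_{X/Y}$ is
pseudo-effective. Then, for every sufficiently divisible $m>0$, we have:
\begin{itemize}
\item[(1)] $H^0(X,-mK_{X/Y})\ne0$.
\item[(2)] The singular hermitian metric on $-K_{X/Y}$ defined by a basis of
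$H^0(X,-mK_{X/Y})$ has minimal singularities.
\end{itemize}
\end{thm}

The closest earlier result is due to H\"oring--Peternell
(\cite[Theorem~1.1]{HP19}), following work of Nakayama (\cite{Nak04}) and Druel
(\cite{Dru18}) in low rank. For a vector bundle of slope zero on a projective
manifold, it says that the bundle is numerically flat if its tautological class is
pseudo-effective and all its symmetric powers are stable. It thus covers the
situation in which the holonomy is so large that no section can exist. We allow an
arbitrary holonomy group and an arbitrary first Chern class, and we produce the
sections.

The proof has two parts. An integration by parts on $\mathbb P(E)$ shows that every
semipositive singular metric on $-K_{X/Y}$ is parallel. This is a singular version
of the Bochner principle (\cite{Kob87}), in the spirit of Mok's integral formulas
for metric rigidity (\cite{Mok89}). A second use of the semipositivity then gives
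invariance under the \textit{complexified} holonomy group, which brings us to
invariant theory. Once an invariant polynomial is available, we use Hwang--Mok's
theorem (\cite{HM97}) for Theorem~\ref{thm:fano}, and we follow the holonomy
argument of \cite{CDS13} for Theorem~\ref{thm:can}.

\smallskip

The paper is arranged as follows. Section~\ref{section:preliminaries} collects what
we need on holonomy groups and symmetric spaces. Section~\ref{section:nonvanishing}
proves the invariance of singular metrics and the result of
Subsection~\ref{intro4}. Section~\ref{section:classification} proves the results of
Subsections~\ref{intro2} and~\ref{intro3}. Section~\ref{section:ex} gives examples
that explain the assumptions.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Notations and conventions}

Manifolds are connected complex manifolds. We write $\mathbb P(E)$ for the bundle of
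lines in the dual $E^*$, so that $\phi_*\mathcal O(a)=S^aE$. A line bundle on a
compact K\"ahler manifold is pseudo-effective if it has a singular hermitian metric
with semipositive curvature current. Stability always means slope stability.

We use the following standard facts (\cite{Kob87, UY86}). A vector bundle on a
compact K\"ahler manifold is polystable if and only if it has a Hermite--Einstein
metric. Symmetric and exterior powers of a polystable bundle are polystable.

\subsection{Holonomy of Hermite--Einstein bundles}

We refer to \cite[Chapter~10]{Bes87} for holonomy groups. Parallel transport is
taken along piecewise smooth immersed paths.

\begin{notation}\label{notation:HE}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $n$, and let $E$ be a
Hermite--Einstein vector bundle of rank $r$. Put $X:=\mathbb P(E)$ and $F:=E^*$, and
let $h$ be the induced metric on $F$. Fix a point $y_0\in Y$ and put $V:=F_{y_0}$.
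\begin{itemize}
\item[(1)] $H\subseteq\mathrm U(V)$ is the restricted holonomy group of the Chern
connection of $h$. It is a connected Lie subgroup, with Lie algebra $\mathfrak h$.
\item[(2)] $\mathfrak k\subseteq\mathfrak{su}(V)$ is the Lie algebra formed by the
trace-free parts of the elements of $\mathfrak h$, and $K\subseteq\mathrm{SU}(V)$
is the corresponding connected Lie subgroup.
\end{itemize}
\end{notation}

By the Ambrose--Singer theorem, $\mathfrak h$ is spanned by the curvature
endomorphisms at all points of $Y$, transported to $y_0$ along all paths.

\begin{lem}\label{lem:compact}
In Notation~\ref{notation:HE}, the groups $H$ and $K$ are compact in each of the
following cases:
\begin{itemize}
\item[(1)] $Y$ is simply connected.
\item[(2)] $\omega$ is K\"ahler--Einstein, and $E$ is $T_Y$ or $\Omega_Y$ with the
metric induced by $\omega$.
\end{itemize}
\end{lem}

\begin{proof}
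If $H$ is compact, then $K$ is the identity component of the compact group
$(\mathrm U(1)\cdot H)\cap\mathrm{SU}(V)$. Hence it suffices to consider $H$.
Case (2) is the theorem of Borel--Lichnerowicz that restricted Riemannian holonomy
groups are closed.

In case (1), the group $H$ is the full holonomy group. Let $\overline H$ be its
closure, with Lie algebra $\overline{\mathfrak h}$. Since $H$ is dense in
$\overline H$, we have
$[\overline{\mathfrak h},\overline{\mathfrak h}]\subseteq\mathfrak h$. Thus the
annihilator $\mathfrak h^\perp\subseteq\overline{\mathfrak h}{}^{*}$ lies in
$M\otimes\mathbb R$, where $M$ is the character group of $\overline H$.

Each $\chi\in M$ defines a line bundle with a unitary connection. Its Chern form
$\eta_\chi$ is a closed $(1,1)$-form, and it has constant trace by the
Hermite--Einstein condition. Hence $\eta_\chi$ is harmonic. Extend
$\chi\mapsto\eta_\chi$ linearly to $M\otimes\mathbb R$. By the Ambrose--Singer
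theorem, $\chi\in\mathfrak h^\perp$ if and only if $\eta_\chi=0$. By harmonicity,
this holds if and only if $[\eta_\chi]=0$ in $H^2(Y,\mathbb R)$. The last condition
is defined over $\mathbb Q$, so $\mathfrak h^\perp$ is spanned by elements of $M$.
Such a character is trivial on $H$, and hence on $\overline H$. Therefore
$\mathfrak h^\perp=0$ and $H=\overline H$.
\end{proof}

\subsection{Hermitian symmetric spaces of tube type}

A bounded symmetric domain is \textit{of tube type} if it is biholomorphic to a tube
over a symmetric cone. We use the same term for its compact dual. A product is of
tube type if and only if each factor is. We need three known theorems.

\begin{thm}[\cite{KV79}; see also \cite{CDS13}]\label{thm:KV}
Let $M$ be an irreducible Hermitian symmetric space of compact or non-compact type.
Let $V$ be its tangent or cotangent space at a point, and let
$H\subseteq\mathrm U(V)$ be the holonomy group, which contains the unit scalars.
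The identity component of $H\cap\mathrm{SU}(V)$ has a non-constant invariant
polynomial on $V$ if and only if $M$ is of tube type.
\end{thm}

\begin{thm}[\cite{HM97}]\label{thm:HM}
Let $G\subsetneq\mathrm{GL}_n(\mathbb C)$ be a connected reductive subgroup acting
irreducibly on $\mathbb C^n$. An $n$-dimensional uniruled projective manifold with a
holomorphic $G$-structure is an irreducible compact Hermitian symmetric space.
\end{thm}

\begin{thm}[\cite{Hor07}]\label{thm:Hor}
Let $Y$ be a rationally connected projective manifold with $T_Y=T_1\oplus T_2$, where
$T_1$ and $T_2$ are integrable. Then $Y\cong Y_1\times Y_2$ with
$T_i=\pr_i^*T_{Y_i}$.
\end{thm}

The following lemma gives the easy implications in Theorems~\ref{thm:fano}
and~\ref{thm:can}. It is known (\cite{CDS13, FL24}); we include the short proof.

\begin{lem}\label{lem:easy}
Let $Y$ be a compact manifold of dimension $n$ whose universal cover $M$ is a
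Hermitian symmetric space of tube type, either of compact or of non-compact type.
Let $E$ be $T_Y$ or $\Omega_Y$. Then $S^{mn}E\otimes(\det E)^{-m}$ has a non-zero
section for some $m>0$. In particular, the normalization of $E$ is
pseudo-effective.
\end{lem}

\begin{proof}
Give $Y$ its locally symmetric K\"ahler--Einstein metric. Let $M=\prod M_i$ be the
decomposition into irreducible factors, with $n_i=\dim M_i$. We have
$V=\bigoplus V_i$ and $H=\prod H_i$. By Theorem~\ref{thm:KV}, after taking powers,
we find $m>0$ and non-zero $H_i$-invariant elements of
$S^{mn_i}V_i^*\otimes(\det V_i)^{m}$. Their product is a non-zero $H$-invariant
element of $S^{mn}V^*\otimes(\det V)^m$.

The full holonomy group of $Y$ lies in the isotropy group of $M$, which is compact
with identity component $H$. Hence our element has only finitely many translates
under the full holonomy group. Their product defines a non-zero parallel section,
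and parallel sections are holomorphic.
\end{proof}

\section{Pseudo-effective relative anti-canonical divisors}
\label{section:nonvanishing}

\subsection{Invariance of singular hermitian metrics}

We keep Notation~\ref{notation:HE}. The metric $h$ induces a smooth metric $h_0$ on
$-K_{X/Y}$. Let $\theta$ be $1/r$ times its curvature form. Every singular
hermitian metric on $-K_{X/Y}$ with semipositive curvature has the form
$h_0e^{-r\varphi}$, where $\varphi\not\equiv-\infty$ is a $\theta$-plurisubharmonic
function on $X$. For $y\in Y$ we put
$$
\Phi_y(v):=\log|v|_h^2+\varphi([v])\qquad(v\in F_y\setminus\{0\}).
$$

\begin{prop}\label{prop:invariance}
For every $\theta$-plurisubharmonic function $\varphi$ on $X$, we have:
\begin{itemize}
\item[(1)] $\varphi$ is invariant under parallel transport. In particular,
$\Phi_y\not\equiv-\infty$ for every $y\in Y$.
\item[(2)] $\Phi_{y_0}$ is invariant under the connected Lie subgroup
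$G\subseteq\mathrm{SL}(V)$ with Lie algebra
$\mathfrak k\oplus\sqrt{-1}\,\mathfrak k$.
\end{itemize}
\end{prop}

\begin{proof}\setcounter{step}{0}
We divide the proof into four steps.

\begin{step}[A closed positive form on $X$]\label{step1}
In a local holomorphic frame of $F$, put $h':=(\det h)^{-1/r}h$. The curvature
$\Theta'$ of $h'$ is the trace-free part of the curvature of $h$, so the
Hermite--Einstein condition reads
\begin{equation}\label{eq:HE}
\Theta'\wedge\omega^{n-1}=0.
\end{equation}
The pull-back of $\theta$ to the complement of the zero section of $F$ is
$\ddbar\log|v|^2_{h'}$. The Chern connections of $h$ and $h'$ differ by a scalar
form. Hence they define the same parallel transport on $X$, and the same splitting
of $T_X$ into vertical and horizontal parts. In this splitting we have the standard
formula
$$
\theta=\theta_{\mathrm{ver}}+\theta_{\mathrm{hor}},\qquad
\theta_{\mathrm{hor}}|_{[v]}
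=-\frac{\langle\sqrt{-1}\,\Theta'v,v\rangle}{|v|^2},
$$
where $\theta_{\mathrm{ver}}$ is the Fubini--Study form on the vertical part.
By \eqref{eq:HE} we have $\theta_{\mathrm{hor}}\wedge\phi^*\omega^{n-1}=0$.
Therefore the closed form $\Psi:=\theta^{r-1}\wedge\phi^*\omega^{n-1}$ satisfies
\begin{equation}\label{eq:Psi}
\Psi=\theta_{\mathrm{ver}}^{r-1}\wedge\phi^*\omega^{n-1}\ge0
\qquad\text{and}\qquad\theta\wedge\Psi=0.
\end{equation}
For a real function $u$, the form
$\sqrt{-1}\,\partial u\wedge\overline\partial u\wedge\Psi$ is the squared norm of
the horizontal part of $du$ times a fixed volume form.
\end{step}

\begin{step}[Proof of (1)]\label{step2}
After adding a constant we may assume $\varphi\le-1$. Put $u:=e^\varphi$. Locally
write $\theta=\ddbar\rho$ with $\rho$ smooth, so that $\psi:=\rho+\varphi$ is
plurisubharmonic. Let $\psi_\varepsilon\searrow\psi$ be the regularization by
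convolution, and put $u_\varepsilon:=e^{\psi_\varepsilon-\rho}$. On a smaller open
set we have $u_\varepsilon\le1$ for small $\varepsilon$, and hence
\begin{align*}
\ddbar u_\varepsilon
&=u_\varepsilon(\ddbar\psi_\varepsilon-\theta)
+u_\varepsilon^{-1}\sqrt{-1}\,\partial u_\varepsilon\wedge
\overline\partial u_\varepsilon\\
&\ge-u_\varepsilon\theta
+\sqrt{-1}\,\partial u_\varepsilon\wedge\overline\partial u_\varepsilon.
\end{align*}
Since the $u_\varepsilon$ are uniformly bounded, this shows that the
$du_\varepsilon$ are bounded in $L^2_{\mathrm{loc}}$. Thus $u\in W^{1,2}(X)$ and
$du_\varepsilon\to du$ weakly. Now wedge the inequality with $\Psi$ and let
$\varepsilon\to0$. By \eqref{eq:Psi} and the weak lower semicontinuity of
$L^2$-norms, we obtain the inequality of currents
$$
\ddbar u\wedge\Psi\ge\sqrt{-1}\,\partial u\wedge\overline\partial u\wedge\Psi
\qquad\text{on }X.
$$
The left-hand side has integral zero, because $\Psi$ is closed and $X$ is compact.
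Hence the horizontal part of $du$ vanishes almost everywhere.

Let $w$ be a smooth real vector field on $Y$, and let $f_t$ be the flow of its
horizontal lift to $X$. We have shown that $u\circ f_t=u$ almost everywhere.
A quasi-plurisubharmonic function equals its essential upper limit at every point,
and the same is then true of $u$ and $u\circ f_t$. Hence $u\circ f_t=u$ everywhere.
Any piecewise smooth immersed path is a concatenation of integral curves of smooth
vector fields on $Y$. This proves (1).
\end{step}

\begin{step}[The curvature annihilates $\Phi_y$]\label{step3}
Fix $y\in Y$. By (1), the function $\Phi_y$ is plurisubharmonic and locally
integrable on $F_y\setminus\{0\}$. For $a\in\mathrm{End}(F_y)$, define the
distribution
$$
\partial_a\Phi_y:=\frac{d}{dt}\Big|_{t=0}\Phi_y(e^{ta}v)\qquad(t\in\mathbb R).
$$
It depends $\mathbb R$-linearly on $a$.

Choose holomorphic coordinates $z$ centered at $y$ that are $\omega$-orthonormal at
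$y$, and a holomorphic frame of $F$ that is normal at $y$. In this frame
$$
h'(z)=\id-R(z)+O(|z|^3),\qquad R(z)=\sum_{i,j}R_{i\bar j}\,z_i\bar z_j.
$$
Here the $R_{i\bar j}$ are the coefficients of $\Theta'$ at $y$, and each $R(z)$ is
hermitian. By \eqref{eq:HE} we have $\sum_iR_{i\bar i}=0$. We claim that
\begin{equation}\label{eq:claim}
\partial_{R(z)}\Phi_y=0\qquad\text{for all }z\in\mathbb C^n.
\end{equation}

Let $P_z:F_z\to F_y$ be the parallel transport of $h'$ along the segment from $z$ to
$0$. On the segment $s\mapsto sz$ the connection form is
$(-sR(z)+O(|z|^3))\,ds$, and so
$$
P_z=\id-\tfrac12R(z)+O(|z|^3).
$$
The function $\Phi(z,v):=\log|v|^2_{h'(z)}+\varphi(z,[v])$ is plurisubharmonic in
$(z,v)$. The map $P_z$ preserves $h'$, and it preserves $\varphi$ by (1). Hence
$\Phi(z,v)=\Phi_y(P_zv)$.

Let $\chi\ge0$ be a test function on $F_y\setminus\{0\}$, and let $d\lambda$ be the
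Lebesgue measure. A change of variables shows that
$A\mapsto\int\Phi_y(Av)\chi(v)\,d\lambda(v)$ is a smooth function on
$\mathrm{GL}(F_y)$. Its differential at the identity is
$a\mapsto\langle\partial_a\Phi_y,\chi\rangle$. Therefore
$$
g(z):=\int\Phi(z,v)\chi(v)\,d\lambda(v)
=g(0)-\tfrac12\langle\partial_{R(z)}\Phi_y,\chi\rangle+O(|z|^3).
$$
The function $g$ is smooth, and it is plurisubharmonic because it is an average of
plurisubharmonic functions. Hence the hermitian form
$z\mapsto-\langle\partial_{R(z)}\Phi_y,\chi\rangle$ is semipositive. Its trace is
zero since $\sum_iR_{i\bar i}=0$, so the form vanishes. As $\chi\ge0$ is arbitrary,
\eqref{eq:claim} follows.
\end{step}

\begin{step}[Proof of (2)]\label{step4}
Consider the real vector spaces
$$
\mathfrak a_y:=\{a\in\mathrm{End}(F_y)\mid\partial_a\Phi_y=0\}.
$$
By (1), parallel transport identifies the functions $\Phi_y$, and hence also the
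spaces $\mathfrak a_y$. Since $\Theta'$ is of type $(1,1)$, its values on pairs of
real tangent vectors at $y$ have the same real span as the endomorphisms
$\sqrt{-1}R(z)$. Thus \eqref{eq:claim} and the Ambrose--Singer theorem give
$\sqrt{-1}\,\mathfrak k\subseteq\mathfrak a_{y_0}$. We also have
$\mathfrak k\subseteq\mathfrak a_{y_0}$, because $\Phi_{y_0}$ is invariant under $H$
and under the unit scalars.

It follows that $\Phi_{y_0}\circ\gamma=\Phi_{y_0}$ as distributions for every
$\gamma\in G$. Both sides are plurisubharmonic, so they agree at every point.
\end{step}
\end{proof}

\begin{cor}\label{cor:invariant}
In Notation~\ref{notation:HE}, suppose that $K$ is compact and that $-K_{X/Y}$ is
pseudo-effective. Then $K$ has a non-constant invariant polynomial on $V$.
\end{cor}

\begin{proof}
The group $G$ is the complexification of $K$, so it is a reductive algebraic group.
Take a $\theta$-plurisubharmonic function $\varphi\le0$. By
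Proposition~\ref{prop:invariance}~(2) we have
\begin{equation}\label{eq:bound}
\Phi_{y_0}(v)\le\inf_{\gamma\in G}\log|\gamma v|^2
\qquad\text{for every }v\in V\setminus\{0\}.
\end{equation}
By Proposition~\ref{prop:invariance}~(1), there is a vector $v$ with
$\Phi_{y_0}(v)>-\infty$. For this vector, $0\notin\overline{Gv}$. The closure of an
orbit is algebraic, and invariants of a reductive group separate disjoint invariant
algebraic subsets. Hence some $G$-invariant polynomial vanishes at $0$ but not at
$v$.
\end{proof}

\subsection{Proof of the non-vanishing theorem}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Choose a Hermite--Einstein metric on $E$. Since $Y$ is simply connected, $H$ is the
full holonomy group, and $K$ is compact by Lemma~\ref{lem:compact}. By
Corollary~\ref{cor:invariant}, the finitely generated algebra $\mathbb C[V]^G$ is
not equal to $\mathbb C$. For sufficiently divisible $m$, we can therefore choose
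non-zero homogeneous invariants $Q_1,\dots,Q_N$ of degree $mr$ whose common zero
set is the null cone
$$
\mathcal N:=\{v\in V\mid0\in\overline{Gv}\}.
$$

Scalars act trivially on $S^{mr}V^*\otimes(\det V)^m$. Hence each $Q_i$ gives an
$H$-invariant element of this space, and so a parallel section of
$$
S^{mr}E\otimes(\det E)^{-m}=\phi_*\mathcal O_X(-mK_{X/Y}).
$$
Let $s_i\in H^0(X,-mK_{X/Y})$ be the corresponding non-zero section. This
proves (1).

For (2), let $\mathcal M\subseteq V$ be the set of vectors of minimal length in
their $G$-orbits (cf. \cite{KN79}). It is a closed cone, and
$\mathcal M\cap\mathcal N=\{0\}$. By homogeneity and the compactness of its unit
sphere, there is a constant $C$ such that
$$
\log|v'|^2\le C+\frac1{mr}\log\sum_i|Q_i(v')|^2
\qquad\text{for all }v'\in\mathcal M.
$$
Let $\varphi\le0$ be any $\theta$-plurisubharmonic function, and let $v\ne0$.
A shortest vector $v'$ of $\overline{Gv}$ lies in $\mathcal M$ and satisfies
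$Q_i(v')=Q_i(v)$. Combining the last inequality with \eqref{eq:bound}, we get
$$
\varphi\le C+\frac1{mr}\log\sum_i|s_i|^2_{h_0^m}
$$
on the fiber over $y_0$. Both sides are invariant under parallel transport, so the
inequality holds on all of $X$. It remains true, with another constant, when the
$s_i$ are replaced by a basis of $H^0(X,-mK_{X/Y})$. This proves (2).
\end{proof}

\section{Manifolds with pseudo-effective normalized tangent bundles}
\label{section:classification}

\subsection{Fano manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:fano}]\setcounter{step}{0}
Lemma~\ref{lem:easy} shows that (2) implies (1). We assume (1). Recall that Fano
manifolds are rationally connected and simply connected.

\begin{step}[Reduction to stable tangent bundles]
Write $T_Y=\bigoplus_{i=1}^lT_i$, where the $T_i$ are stable of the same slope $\mu$
with respect to a K\"ahler class $\alpha$. Since $Y$ is Fano, $\mu>0$. Let $T'$ be a
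sum of some of the $T_i$. The Lie bracket induces an $\mathcal O_Y$-linear map
$\bigwedge^2T'\to T_Y/T'$. If they are non-zero, the source is polystable of slope
$2\mu$ and the target is polystable of slope $\mu$. Hence the map vanishes, and $T'$
is integrable.

Repeated use of Theorem~\ref{thm:Hor} gives $Y=\prod Y_i$ with
$T_i=\pr_i^*T_{Y_i}$. Each $Y_i$ is a Fano manifold; let $n_i$ be its dimension.
Since $b_1(Y_i)=0$, we have $\alpha=\sum\pr_i^*\alpha_i$ for K\"ahler classes
$\alpha_i$ on $Y_i$. For sheaves on $Y_i$, the $\alpha$-slope of the pull-back is a
fixed positive multiple of the $\alpha_i$-slope. Therefore $T_{Y_i}$ is
$\alpha_i$-stable.

By Theorem~\ref{thm:nonvanishing}, the bundle $S^{mn}T_Y\otimes\mathcal O_Y(mK_Y)$
has a non-zero section for some $m>0$. By the K\"unneth formula, there are integers
$a_i\ge0$ with $\sum a_i=mn$ and
$$
H^0\bigl(Y_i,S^{a_i}T_{Y_i}\otimes\mathcal O_{Y_i}(mK_{Y_i})\bigr)\ne0
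\qquad\text{for every }i.
$$
The bundle on $Y_i$ is polystable of slope
$(a_i/n_i-m)\,c_1(Y_i)\cdot\alpha_i^{n_i-1}$, and so $a_i\ge mn_i$. Since
$\sum a_i=m\sum n_i$, we get $a_i=mn_i$ for every $i$. Thus every $Y_i$ has
pseudo-effective normalized tangent bundle, and we may assume that $T_Y$ is stable.
\end{step}

\begin{step}[The stable case]
If $n=1$, then $Y=\mathbb P^1$. Let $n\ge2$, and use Notation~\ref{notation:HE} for a
Hermite--Einstein metric on $E=T_Y$. The holonomy group $H$ is connected, and it is
compact by Lemma~\ref{lem:compact}. It acts irreducibly, because a parallel
subbundle would be a holomorphic direct summand of the stable bundle $T_Y$.

By Corollary~\ref{cor:invariant}, the group $K$ has a non-constant invariant
polynomial on $V$. The group $\mathrm{SU}(V)$ has none, so $H\ne\mathrm U(V)$.
Hence the complexification $H^{\mathbb C}$ is a proper, connected, irreducible
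reductive subgroup of $\mathrm{GL}(V)$. The reduction of the frame bundle to
$H^{\mathbb C}$ is preserved by the Chern connection, and thus it is holomorphic.
By Theorem~\ref{thm:HM}, the manifold $Y$ is an irreducible compact Hermitian
symmetric space.

Finally, we apply Corollary~\ref{cor:invariant} once more, now to the symmetric
K\"ahler--Einstein metric of $Y$. Theorem~\ref{thm:KV} then shows that $Y$ is of
tube type.
\end{step}
\end{proof}

\subsection{Canonically polarized manifolds}

\begin{proof}[Proof of Theorem~\ref{thm:can}]
Lemma~\ref{lem:easy} shows that (3) implies (1) and (2). Conversely, let $E$ be
$T_Y$ or $\Omega_Y$, and suppose that its normalization is pseudo-effective. By the
theorem of Aubin and Yau (\cite{Aub78, Yau78}), $Y$ has a K\"ahler--Einstein metric
of negative Ricci curvature. By Lemma~\ref{lem:compact} and
Corollary~\ref{cor:invariant}, there is a non-constant $K$-invariant polynomial $Q$
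on $V$.

Let $\prod M_i$ be the de Rham decomposition of the universal cover of $Y$. It has
no flat factor, and each $M_i$ is a complete, simply connected, irreducible
K\"ahler--Einstein manifold of some dimension $n_i$. Accordingly we have
$V=\bigoplus V_i$ and $H=\prod H_i$. The trace of the curvature of $M_i$ with respect
to its K\"ahler form is a non-zero scalar. Hence $H_i$ contains the unit scalars of
$V_i$. Let $K_i$ be the identity component of $H_i\cap\mathrm{SU}(V_i)$. Then $K$
contains every $K_i$, and it contains the elements
$$
\bigl(e^{\sqrt{-1}t_i}\,\id_{V_i}\bigr)_i\qquad\text{with }
\textstyle\sum_in_it_i=0.
$$

The multi-homogeneous components of $Q$ are again $K$-invariant. We may therefore
assume that $Q$ has a multi-degree $(a_i)\ne0$. Invariance under the above elements
forces $(a_i)$ to be proportional to $(n_i)$, so every $a_i$ is positive. Fixing
general values of the variables in $V_j$ for $j\ne i$, we obtain a non-constant
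$K_i$-invariant polynomial on $V_i$.

If $n_i=1$, then $M_i$ is the disc. If $n_i\ge2$, then $K_i\ne\mathrm{SU}(V_i)$, and
hence $H_i\ne\mathrm U(V_i)$. By the Berger--Simons theorem
(\cite[Chapter~10]{Bes87}), a complete, simply connected, irreducible K\"ahler
manifold that is neither Ricci-flat nor symmetric has holonomy group
$\mathrm U(n_i)$. Thus $M_i$ is symmetric. Its Ricci curvature is negative, so it is
a bounded symmetric domain, and it is of tube type by Theorem~\ref{thm:KV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By Theorem~\ref{thm:can}, the class $\xi-\frac1n\phi^*K_Y$ on $\mathbb P(\Omega_Y)$
is not pseudo-effective. The pseudo-effective cone is closed, so the same holds for
$\xi-(\frac1n-\varepsilon)\phi^*K_Y$ for some $\varepsilon>0$. A non-zero section as
in the statement would make $\xi-\frac ba\phi^*K_Y$ pseudo-effective. Adding a
non-negative multiple of the nef class $\phi^*K_Y$ gives a contradiction.
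\end{proof}

\begin{rem}\label{rem:CY}
Let $Y$ be a compact K\"ahler manifold with $c_1(Y)=0$ in $H^2(Y,\mathbb R)$. Then
its normalized tangent bundle is pseudo-effective if and only if a finite \'etale
cover of $Y$ has a torus factor of positive dimension. For projective $Y$ this is
due to \cite{HP19}.

Indeed, a torus factor gives a non-zero vector field on a finite \'etale Galois
cover. The product of its conjugates descends to a non-zero section of a symmetric
power of $T_Y$. If there is no torus factor, then the Beauville--Bogomolov
decomposition shows that $K=H$ is a product of groups $\mathrm{SU}(k)$ with $k\ge3$
and $\mathrm{Sp}(k)$ with $k\ge1$, acting on the sum of their standard
representations. Its complexification has a dense orbit in $V$, so all its
invariant polynomials are constant. We conclude by Corollary~\ref{cor:invariant}.

Together with Theorems~\ref{thm:fano} and~\ref{thm:can}, this completes the
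classification for compact K\"ahler--Einstein manifolds.
\end{rem}

\section{Examples}\label{section:ex}

The first example illustrates Theorem~\ref{thm:nonvanishing}. The other two explain
the assumptions of Theorems~\ref{thm:nonvanishing} and~\ref{thm:fano}.

\begin{ex}[Grassmannians]
Let $Y=\mathrm{Gr}(k,k+l)$ and $X=\mathbb P(T_Y)$. The group $G$ is the image of
$\mathrm{SL}_k\times\mathrm{SL}_l$ acting on $k\times l$ matrices. If $k\ne l$, all
its invariants are constant, so $-K_{X/Y}$ is not pseudo-effective. If $k=l\ge2$,
the invariants are generated by the determinant. It defines a divisor $D$ on $X$
with $kD\sim-K_{X/Y}$. By Theorem~\ref{thm:nonvanishing}~(2), every closed positive
current in the class $-K_{X/Y}$ dominates $k[D]$, and hence equals $k[D]$.
\end{ex}

\begin{ex}[A base that is not simply connected]
We recall Mumford's example. Let $Y$ be a curve of genus at least two, and let $E$
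be the flat bundle given by a representation $\pi_1(Y)\to\mathrm{SU}(2)$ with dense
image. Then $E$ is stable and $-K_{X/Y}=2\xi$ is semipositive. However, $S^{2m}E$ has
no non-zero section for $m>0$. Thus Theorem~\ref{thm:nonvanishing} fails over this
base. Here $K$ is trivial: Proposition~\ref{prop:invariance}~(2) complexifies only
the restricted holonomy group.
\end{ex}

\begin{ex}[A Fano threefold of Picard number two]
Let $Y=\mathbb P(\mathcal O\oplus\mathcal O(2))$ over $\mathbb P^2$. Let $D_0$ be
the negative section, and let $L$ be the pull-back of a line. Then $Y$ is a toric
Fano threefold, with
$$
T_{Y/\mathbb P^2}=\mathcal O_Y(2D_0+2L)\qquad\text{and}\qquad-K_Y=2D_0+5L.
$$
The toric Euler sequence gives a non-zero map $\mathcal O_Y(L)\to T_Y$. Multiplying
it by the square of the inclusion $T_{Y/\mathbb P^2}\subset T_Y$, we get a non-zero
map
$$
\mathcal O_Y(-K_Y+2D_0)=\mathcal O_Y(4D_0+5L)\longrightarrow S^3T_Y.
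$$
Hence $S^3T_Y\otimes\mathcal O_Y(K_Y)$ has a non-zero section, although $Y$ is not
homogeneous. The polystability assumption therefore cannot be removed from
Theorem~\ref{thm:fano}.
\end{ex}

\end{document}
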